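\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Nz}{\mathbb N_{>0}}
\newcommand{\snf}{\mathit{snf}}
\newcommand{\first}{\mathit{first}}
\newcommand{\last}{\mathit{last}}
\newcommand{\Ls}{L_{\mathit{symb}}}
\newcommand{\DW}{\mathsf{DW}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\fr}[1]{#1^{\circledast}}
\newcommand{\rd}[1]{#1^{\uparrow}}

\title{A Short Construction of Canonical Session Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
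\noindent
Session automata process words over an infinite alphabet by storing
fresh data values in registers. Their theory rests on a theorem of
Bollig, Habermehl, Leucker, and Monmege: the symbolic normal forms of
the accepted words make up a regular language. We give a short,
self-contained proof of this theorem. It consists of one automaton
with two transition rules, verified by one invariant, and it needs
neither a closure under renaming of registers nor a separate test for
normal forms. The automaton is also smaller than the original one: in
the worst case, its number of states is optimal up to a factor of two.
\end{abstract}

\section{Introduction}

Register automata, due to Kaminski and Francez \cite{KF94}, extend
finite automata to infinite alphabets by letting them store a bounded
number of data values. Tzevelekos \cite{Tze11} added the ability to
ask for a value that has never been seen before. Inclusion is
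undecidable in both models. Bollig, Habermehl, Leucker, and Monmege
\cite{BHLM14} identified a well-behaved fragment, \emph{session
automata}, in which every value written to a register has to be fresh
in this global sense.

The central result of \cite{BHLM14} concerns the \emph{symbolic normal
form} $\snf(w)$ of a data word $w$, a notion credited there to
Schwentick. It describes $w$ by a sequence of register operations in
which each new value goes to the least register that is no longer
needed. The theorem states that, for a session automaton $\A$, the
language $\snf(L(\A))$ is regular, with an automaton of size linear in
the number of states of $\A$ and exponential in its number of
registers. Canonical automata and the decidability of inclusion follow
from it, and it underlies the logical characterizations and the
learning algorithm of that paper.

The original proof \cite[Section~3.3]{BHLM14} has three parts. A first
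automaton recognizes the normal forms, by recording the initialized
registers and a set of registers that it promises to read again. A
second one recognizes all symbolic words that describe the same data
words as some word of $\A$, by maintaining a partial injection and
repairing it whenever a register is overwritten. Finally, the desired
language is shown to be the intersection of the two.

Later work has studied the second step as closure under
$\alpha$-equivalence. Schr\"oder, Kozen, Milius, and Wi{\ss}mann
\cite{SKMW17} present session automata as automata with name binding
and obtain this closure by \emph{name dropping}, which lets an
automaton forget stored names nondeterministically. Frank, Milius,
Rot, and Urbat \cite{FMRU25} base their learning algorithms on such a
closure over a finite alphabet. Words that explicitly mark the end of
a name's life appear in \cite{GGP15,BS19}, and Prucker, Milius, and
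Schr\"oder \cite{PMS26} develop name dropping and determinization for
automata on such words. An automaton closed under $\alpha$-equivalence
accepts all renamings of a word, so that selecting the normal form
remains a further task.

In this paper, we generate the normal forms directly. Each data value
has two registers, one in the normal form and one in the run of $\A$,
and we treat this \emph{pair} as a single register. Our automaton
stores the pairs of exactly those values that have occurred and will
occur again. It achieves exactness through a simple discipline: a pair
may be discarded only at a step that uses it, and none may be left at
the end. The least available register can then be read off the current
state. Moreover, an accepting path displays its own data word, one
value for each lifetime of a pair, so we never have to decide whether
two symbolic words have the same meaning.

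Several ingredients are borrowed. Partial injections serve as states
in \cite{BHLM14}, and forgetting values by a guess is the idea of name
dropping. The analogy with register allocation in compilers is noted
in \cite{SKMW17}; the normal form is the classical left-to-right
greedy colouring of intervals, as in linear scan allocation
\cite{PS99}. Our contribution is the discipline just described, under
which one invariant replaces all three parts of the original proof.

\paragraph{Outline.}
Section~\ref{sec:data} recalls the model. Section~\ref{sec:main}
proves the theorem and derives canonical automata, closure properties,
and the decidability of inclusion. Section~\ref{sec:size}, which the
proof does not need, discusses the size of the construction. We use
nothing beyond elementary facts on finite automata.

\section{Data Words, Sessions, and Automata}\label{sec:data}

We fix a finite alphabet $\Sigma$ and an infinite set $D$ of data
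values, and we write $[k]=\{1,\dots,k\}$. A \emph{data word} is a word
$w=(a_1,d_1)\cdots(a_n,d_n)$ over $\Sigma\times D$. We write
$w\approx w'$ if $w'$ results from $w$ by a permutation of $D$. A
\emph{data language} is a set of data words closed under $\approx$.

The \emph{session} of a value $d$ of $w$ is the interval from its
first position $\first(d)$ to its last position $\last(d)$. The word
is \emph{$k$-bounded} if no position lies in more than $k$ sessions.
We denote the set of these words by $\DW_k$, and call its subsets
$k$-bounded as well. Position $i$ is \emph{new} if $i=\first(d_i)$.
For $0\le i\le n$, the set of values \emph{open} after position $i$ is
\[
  O_i=\{d \mid \first(d)\le i<\last(d)\}.
\]
Thus $O_0=O_n=\emptyset$, and $O_i$ is either $O_{i-1}\cup\{d_i\}$ or
$O_{i-1}\setminus\{d_i\}$. Position $i$ is new iff
$d_i\notin O_{i-1}$, and the sessions containing $i$ are those of the
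values in $O_{i-1}\cup\{d_i\}$.

Let $\Gamma_k=\{\fr r,\rd r\mid r\in[k]\}$. We call $\fr r$ a
\emph{write} and $\rd r$ a \emph{read} of register $r$.

\begin{defi}[Session automaton, \cite{BHLM14}]
  A \emph{session automaton} with $k\ge1$ registers is a
  nondeterministic finite automaton $\A=(S,\iota,F,\Delta)$ over
  $\Sigma\times\Gamma_k$, with states $S$, initial state $\iota$,
  final states $F$, and transitions $\Delta$.
\end{defi}

The language of $\A$ as a finite automaton is denoted by $\Ls(\A)$. On
a data word, $\A$ starts in $\iota$ with empty registers. A transition
labelled $(a,\fr r)$ consumes a letter $(a,d)$ such that $d$ has not
occurred so far, and stores $d$ in $r$, replacing any previous
content. A transition labelled $(a,\rd r)$ consumes $(a,d)$ provided
that $r$ currently holds $d$. The data words on which $\A$ can reach
$F$ form the data language $L(\A)$.

\section{Normal Forms and the Canonical Automaton}\label{sec:main}

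We first observe that runs and normal forms are two instances of one
notion, an assignment of registers to data values. The main
construction then follows two such assignments at once.

\subsection{Allocations}

\begin{defi}
  An \emph{allocation} for $w=(a_1,d_1)\cdots(a_n,d_n)$ is a map $f$
  from the values of $w$ to $\Nz$ such that
  \[
    f(d_i)\notin f(O_{i-1})\qquad\text{for every new position } i.
  \]
  The word $w^f$ results from $w$ by replacing $d_i$ with
  $\fr{f(d_i)}$ if $i$ is new, and with $\rd{f(d_i)}$ otherwise. The
  \emph{greedy} allocation $g$ is defined, from left to right, by
  \[
    g(d_i)=\min\bigl(\Nz\setminus g(O_{i-1})\bigr)
    \qquad\text{for every new position } i.
  \]
  The \emph{symbolic normal form} of $w$ is $\snf(w)=w^g$.
\end{defi}

This is the normal form of \cite{BHLM14}, where the set
$\Nz\setminus g(O_i)$ is called $\mathit{Free}(i)$. Note that an
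allocation is injective on each set $O_{i-1}\cup\{d_i\}$: among two
values of this set, the one that starts first is open when the other
one starts.

\begin{lem}\label{lem:run}
  A session automaton $\A$ accepts $w$ iff $w^f\in\Ls(\A)$ for some
  allocation $f$.
\end{lem}

\begin{proof}
  In a run on $w$, the writes take place exactly at the new positions.
  So each value $d$ is written once, to some register $f(d)$, and can
  be read only from there. The run is therefore labelled $w^f$. An
  open value will be read again and cannot be restored once lost, so
  its register is not overwritten. Hence $f$ is an allocation.
  Conversely, follow an accepting path labelled $w^f$, where $f$ is an
  allocation. Every write receives a fresh value, and every read
  succeeds because no open value is overwritten.
\end{proof}

\subsection{The Main Theorem}

A \emph{matching} is a set $M\subseteq[k]\times[k]$ in which distinct
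pairs differ in both components. We write $\dom M$ and $\ran M$ for
its sets of first and second components. Since
$\binom kj\,j!\le k!$, the number of matchings is
\[
  \mu_k=\sum_{j=0}^k\binom kj^2 j!\;\le\;2^k\,k!\,.
\]

\begin{thm}\label{thm:main}
  Let $\A=(S,\iota,F,\Delta)$ be a session automaton with $k$
  registers. Then $L(\A)$ is $k$-bounded, and $\snf(L(\A))$ is a
  regular language over $\Sigma\times\Gamma_k$. One can compute a
  finite automaton for it with $|S|\,\mu_k\le|S|\,2^k\,k!$ states.
\end{thm}

\begin{proof}
  We define an automaton $\B$ over $\Sigma\times\Gamma_k$. Its states
  are the pairs $(s,M)$ with $s\in S$ and $M$ a matching. It starts in
  $(\iota,\emptyset)$ and accepts in $F\times\{\emptyset\}$. For each
  transition $s\xrightarrow{(a,r^o)}s'$ of $\A$, it has the
  transitions
  \[
    (s,M)\xrightarrow{(a,c^o)}(s',M')
    \qquad\text{with}\qquad
    M'=M\cup\{(c,r)\}\quad\text{or}\quad M'=M\setminus\{(c,r)\},
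  \]
  subject to the guard
  \begin{align}
    &c=\min(\Nz\setminus\dom M)\ \text{ and }\ r\notin\ran M
      &&\text{if } o=\circledast, \tag{W}\label{eq:W}\\
    &(c,r)\in M
      &&\text{if } o={\uparrow}. \tag{R}\label{eq:R}
  \end{align}
  We say that such a step \emph{uses} the pair $(c,r)$. Both
  inclusions between $\snf(L(\A))$ and $\Ls(\B)$ come from the
  invariant
  \begin{equation}
    M_i=\{(g(d),f(d))\mid d\in O_i\}. \tag{$*$}\label{eq:inv}
  \end{equation}

  \emph{From a word to a path.}
  Let $w\in L(\A)$, with greedy allocation $g$. By
  Lemma~\ref{lem:run}, $\A$ has an accepting path $s_0,\dots,s_n$
  labelled $w^f$ for some allocation $f$. Since $f$ injects
  $O_{i-1}\cup\{d_i\}$ into $[k]$, the word $w$ is $k$-bounded. At a
  new position $i$, it follows that $g(d_i)\le|O_{i-1}|+1\le k$.
  Define $M_i$ by \eqref{eq:inv}. As $f$ and $g$ are injective on
  $O_{i-1}\cup\{d_i\}$, each $M_i$ is a matching and results from
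  $M_{i-1}$ by adding or removing $(g(d_i),f(d_i))$, if it changes at
  all. This pair satisfies \eqref{eq:W} if $i$ is new, by the
  definitions of $g$ and $f$, and it satisfies \eqref{eq:R} otherwise,
  since then $d_i\in O_{i-1}$. Finally, $M_0=M_n=\emptyset$. So the
  states $(s_i,M_i)$ form an accepting path of $\B$ labelled
  $w^g=\snf(w)$.

  \emph{From a path to a word.}
  Let $(s_0,M_0),\dots,(s_n,M_n)$ be an accepting path of $\B$
  labelled $u$, and fix the transition of $\A$ behind each step.
  Consider a pair $p$. It is absent from $M_0$ and $M_n$, and it
  enters or leaves the matching only at steps that use it. By the
  guards, such a step is a write iff $p$ is absent just before it. The
  sequence of steps using $p$ thus splits into \emph{blocks}, each
  consisting of a write followed by zero or more reads. After one of
  these steps, $p$ is present iff the block continues. Hence
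  \[
    p\in M_i \iff \min I\le i<\max I \text{ for some block $I$ of $p$.}
  \]
  The blocks of all pairs partition the positions. Give each block its
  own data value $d$, and let $(g(d),f(d))$ be its pair. Together with
  the $\Sigma$-labels of $u$, this defines a data word $w$. Its new
  positions are the writes, and the displayed equivalence is exactly
  \eqref{eq:inv}. Now \eqref{eq:W} says that $g$ is the greedy
  allocation for $w$ and that $f$ is an allocation. The accepting path
  $s_0,\dots,s_n$ of $\A$ is labelled $w^f$. So $w\in L(\A)$ by
  Lemma~\ref{lem:run}, and $u=w^g=\snf(w)$.
\end{proof}

\begin{exa}
  The table shows a data word, a run with three registers, and the
  corresponding path of $\B$. We omit $\Sigma$ and write $cr$ for the
  pair $(c,r)$.
  \[
  \begin{array}{c|cccccc}
    w       & 6     & 4     & 7     & 4     & 9     & 7\\ \hline
    w^f     & \fr 1 & \fr 2 & \fr 3 & \rd 2 & \fr 1 & \rd 3\\
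    \snf(w) & \fr 1 & \fr 1 & \fr 2 & \rd 1 & \fr 1 & \rd 2\\
    \text{pair used} & 11 & 12 & 23 & 12 & 11 & 23\\
    M_i & \emptyset & \{12\} & \{12,23\} & \{23\} & \{23\} & \emptyset
  \end{array}
  \]
  The pair $11$ has the blocks $\{1\}$ and $\{5\}$, the pair $12$ has
  the block $\{2,4\}$, and the pair $23$ has the block $\{3,6\}$.
  These are the four data values of $w$.
\end{exa}

\subsection{Canonical Automata and Closure Properties}

The word $w^f$ determines $w$ up to $\approx$, since writes carry
distinct values and a read carries the value of the latest write to
the same register. In particular, $\snf(w)=\snf(w')$ iff
$w\approx w'$. This has two consequences.

First, if $L$ is a data language and $\Ls(\mathcal C)=\snf(L)$, then
$L(\mathcal C)=L$. Indeed, by Lemma~\ref{lem:run}, $\mathcal C$
accepts $w$ iff $w^f=\snf(w')$ for some allocation $f$ and some
$w'\in L$, and this holds iff $w\in L$. Thus the minimal deterministic
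automaton for $\snf(L(\A))$, with its rejecting sink omitted, is a
session automaton equivalent to $\A$ that depends only on $L(\A)$. It
is the \emph{canonical session automaton} $\A^C$ of \cite{BHLM14}.

Second, on data languages, $\snf$ commutes with union, intersection,
and difference, and it preserves and reflects inclusion. We recover
the following results of \cite{BHLM14}.

\begin{cor}
  Session automata are effectively closed under union and
  intersection, and their inclusion problem is decidable. If $\A$ has
  $k$ registers, then $\DW_k\setminus L(\A)$ is recognized by a
  session automaton with $k$ registers.
\end{cor}

\begin{proof}
  Apply the corresponding operation or test to the regular languages
  given by Theorem~\ref{thm:main}. For the last claim, note that
  $\snf(\DW_k)$ is one of them: the greedy allocation of a $k$-bounded
  word has values in $[k]$, so the automaton with a single, final
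  state and all loops over $\Sigma\times\Gamma_k$ recognizes $\DW_k$.
\end{proof}

\section{The Number of States}\label{sec:size}

The product built in \cite{BHLM14} has $|S|\,\mu_k\,(k+1)\,2^k$
states, so Theorem~\ref{thm:main} saves a factor $(k+1)\,2^k$. It also
meets the bound $O(|S|\,k!\,(k+1)\,2^k)$ stated there.\footnote{That
bound is derived from the estimate $\mu_k=O(k!)$, which is too small:
the terms $j=k$ and $j=k-1$ alone give $\mu_k\ge(k+1)!$. For
Proposition~\ref{prop:det}, we therefore compare with the actual size
of the product.}

Determinizing $\B$ bounds the size of $\A^C$ by $2^{|S|\mu_k}$. It is
observed in \cite{BHLM14} that this extra exponential disappears if
$\A$ is \emph{data deterministic}, that is, deterministic as a finite
automaton, with at most one write transition for each state and each
$a\in\Sigma$. Although $\B$ makes guesses, this advantage is retained.

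\begin{prop}\label{prop:det}
  If $\A$ is data deterministic, then $\A^C$ has at most
  $|S|\,\mu_k\,2^k$ states.
\end{prop}

\begin{proof}
  For matchings $P\subseteq Q$, let
  $[P,Q]=\{M\mid P\subseteq M\subseteq Q\}$. It suffices to show that
  every non-empty set reached by the subset construction on $\B$ has
  the form $\{s\}\times[P,Q]$. This holds initially. Suppose that such
  a set has a non-empty successor under $(a,c^o)$. The register $r$ of
  $\A$ is determined: by $s$ and $a$ for a write, and as the partner
  of $c$ in $Q$ for a read. So are the next state $s'$ and the pair
  $p=(c,r)$. On $[P,Q]$, the guard just requires some pairs of $Q$ and
  forbids others. The matchings satisfying it therefore form an
  interval $[P',Q']$, and the successor is
  $\{s'\}\times[P'\setminus\{p\},\,Q'\cup\{p\}]$.
\end{proof}

We finally show that Theorem~\ref{thm:main} leaves little room for
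improvement, using the standard fooling set argument \cite{Bir92}.

\begin{prop}
  For all $k,m\ge1$, there is a session automaton $\A$ with $k$
  registers and $m$ states, over $k$ labels, such that every
  nondeterministic finite automaton for $\snf(L(\A))$ has at least
  $m\,\mu_k/2$ states.
\end{prop}

\begin{proof}
  Let $\Sigma=\{b_1,\dots,b_k\}$ and $S=\mathbb Z/m\mathbb Z$, with
  $0$ as the initial and only final state. From $s$ to $s+1$, put
  transitions labelled $(b_r,\fr r)$ and $(b_r,\rd r)$ for all $r$. In
  an accepted word, all occurrences of a value then carry the same
  label.

  Let $t\in S$, and let $M$ be a matching with $k\in\dom M$. Extend
  $M$ to a permutation $\pi$ of $[k]$, and put
  $e_c=(b_{\pi(c)},\rd c)$. The word $x_{M,t}$ consists of
  $(b_{\pi(1)},\fr 1)\cdots(b_{\pi(k)},\fr k)$, followed by the
  letters $e_c$ with $c\notin\dom M$. The word $y_{M,t}$ consists of
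  the letters $e_c$ with $c\in\dom M$. Pad both with copies of $e_k$
  to make their lengths $t$ and $-t$ modulo $m$, respectively. Then
  $x_{M,t}\,y_{M,t}\in\snf(L(\A))$: it is the normal form of a word
  with values $1,\dots,k$, all of which recur after position $k$, and
  $\A$ accepts that word with allocation $\pi$.

  Suppose that $x_{M,t}\,y_{M',t'}\in\snf(L(\A))$. Its length gives
  $t=t'$. A normal form writes to register $k$ only if all smaller
  registers hold open values, so $\dom M\subseteq\dom M'$. Each value
  keeps its label, so $M'\subseteq\pi$. Hence $M\subseteq M'$.

  In an automaton for $\snf(L(\A))$, pick an accepting path for each
  $x_{M,t}\,y_{M,t}$ and consider its state after $x_{M,t}$. If two of
  these states coincide, both mixed words are accepted, so
  $(M,t)=(M',t')$. It remains to note that at least half of all
  matchings have $k\in\dom M$: any other matching is mapped
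  injectively to one of these by pairing $k$ with the least element
  outside its range.
\end{proof}

The factorial is needed even for a single label, which we omit from
the notation. Consider the automaton with $2k+1$ states that performs
arbitrary writes and then reads $\rd1\cdots\rd k$ twice. For a
permutation $\pi$, put $u_\pi=\rd{\pi(1)}\cdots\rd{\pi(k)}$. Then
$\fr1\cdots\fr k\,u_\pi u_\rho$ is the normal form of an accepted word
iff $\pi=\rho$, so the same argument gives a lower bound of $k!$
states. Thus ``exponential in $k$'' in the original statement has to
be read as $2^{O(k\log k)}$.

\section{Conclusion}

We obtained the normal forms of a session automaton from a single
finite automaton that tracks the register pairs of the open data
values. Its correctness amounts to reading one invariant in both
directions, and its size is optimal within a factor of two in the
worst case. Since the normal form and the canonical automaton are
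unchanged, the logical characterizations and the learning algorithm of
\cite{BHLM14} can be built on this proof as they stand. Our argument
does rely on words being finite, because it checks at the last
position that no pair is left. It would be interesting to find an
equally direct treatment of infinite words.

\end{document}
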